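\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bMM}{\overline{\mathcal{M}}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Weight two cohomology via divisor relations]{Weight two cohomology of moduli spaces of curves via relations among divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Payne and Willwacher that identifies the weight 2 part of $H^\bullet_c(\MM_{g,n})$ with the cohomology of a complex of graphs with two distinguished legs. We present $H^2$ of every boundary stratum by generators and relations, in all genera at once, before simplifying any graphs. In a suitable basis of the relations, the graphs that have to be removed then cancel in pairs.
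\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In low weights, the compactly supported rational cohomology of $\MM_{g,n}$ is governed by graph complexes. Chan, Galatius, and Payne established this in weight 0 \cite{CGP1,CGP2}. There is nothing in weight 1, and Payne and Willwacher \cite{PW} found a graph complex $X_{g,n}$ that computes
\[
\gr_2H^\bullet_c(\MM_{g,n}):=W_2H^\bullet_c(\MM_{g,n})/W_1H^\bullet_c(\MM_{g,n}).
\]
In this paper, we give a simpler proof of their result. It starts from the same classical inputs, namely Deligne's weight spectral sequence and the description of $H^2(\bMM_{g,n})$ in \cite{AC,Keel}.

We first recall the complex. A generator of $X_{g,n}$ is a graph, not necessarily connected, with no loops or multiple edges. Each vertex is either \emph{external}, of valence 1, or \emph{internal}, of valence at least 3. We require the following.
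\begin{itemize}
\item The external vertices are labeled. There is one with each of the labels $1,\dots,n$, there are two with label $\omega$, and the rest have label $\epsilon$.
\item Identifying all $\epsilon$- and $\omega$-vertices to a point gives a connected graph with first Betti number $g$.
\item No edge joins an $\omega$-vertex to an $\epsilon$-vertex or to the other $\omega$-vertex.
\end{itemize}
An edge is \emph{structural} if neither of its ends is numbered. A generator comes with an ordering of its structural edges, on which it depends antisymmetrically, and isomorphic generators are identified. A generator with $k$ structural edges has degree $k+1$.

The differential is $\delta=\delta_{split}+\delta_{join}$. The first term is the sum over all ways to pull an internal vertex apart into two internal vertices connected by a new edge. The second is a sum over the sets $B$ of $\epsilon$- and $\omega$-vertices that have at least two elements and do not contain both $\omega$-vertices. It merges $B$ into one internal vertex and connects this by a new edge to a new external vertex, labeled $\omega$ if $B$ contains an $\omega$-vertex and $\epsilon$ if not. The new edge is always placed first, and terms with a loop or a multiple edge are zero.

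\begin{thm}[{\cite[Theorem~1.1]{PW}}]\label{thm:main}
Let $2g+n\geq 3$ and $(g,n)\neq(1,1)$. Then, as graded $\bbS_n$-representations,
\[
\gr_2H^\bullet_c(\MM_{g,n})\cong H^\bullet(X_{g,n},\delta).
\]
\end{thm}

\noindent The left-hand side is computed by a complex of stable graphs in which one vertex carries a class in $H^2(\bMM_{h,S})$, where $h$ is its genus and $S$ is its set of half-edges. We replace this group by formal divisor classes and the relations among them. Apart from $12\lambda=\delta_{irr}$ in genus 1, a basis of the relations is given by a single formula, with one relation $\rho_I$ for each subset $I\subset S$ such that $h+|I|=2$. Gluing two points $t,t'$ to a node pulls these back by the rule
\begin{equation}\label{eq:intro}
\rho_I\mapsto\tfrac12(\rho_{I\cup t}+\rho_{I\cup t'}).
\end{equation}
The boundary and Hodge classes span acyclic subcomplexes, because inserting an edge can be undone by contracting it (Section~\ref{sec:generators}). Rule \eqref{eq:intro} then cancels vertices of positive genus against loops (Section~\ref{sec:loops}). What is left is $X_{g,n}$, and the two $\omega$-legs record the two elements of $I$ in genus 0.

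\begin{rem}
The proof in \cite[\S\S3--5]{PW} removes the vertices of positive genus first, while they are still decorated by cohomology classes. That step needs separate arguments in genus $1$, $2$, $3$, and $\geq 4$, which use bases for coinvariants of $H^2$, an injectivity theorem from \cite{AC}, and Euler characteristic counts. The genus 0 decorations are resolved afterwards, subject to four additional loop relations. One must then check that the differential respects these relations, squares to zero, gives a resolution, and commutes with a map to $X_{g,n}$. Here, \eqref{eq:intro} and its analogue for $12\lambda=\delta_{irr}$ replace the case analysis. No loop relations are imposed, and our auxiliary complexes come from an exact functor and a mapping cone.

We use no result of \cite{PW}, but we do borrow several ideas from it. These are the basis of relations in genus 0 (\S3.6 there), the decomposition by loopless cores and the splitting off of an elliptic tail (\S4.3), and the cancellation of a boundary class against the $\psi$-classes of an edge (\S5.3). Borinsky, Br\"uck, and Willwacher \cite{BBW} recast the theorem using the hypercommutative and Batalin--Vilkovisky operads. Their graphs may have bivalent vertices, as ours do in Section~\ref{sec:loops}. Bradford \cite{Bradford} adapts the method of \cite{PW} to curves of compact type. Our formal divisor classes are a variant of the degree one part of the strata algebra \cite{GP,PPZ}. The $\rho_I$ are not new either: up to normalization and the use of $\lambda$ in place of $\kappa$, they are degree one cases of Pixton's relations \cite{PPZ}.
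\end{rem}

\section{Preliminaries}

\subsection{Notation and conventions}
Vector spaces and cohomology groups are over $\Q$. We fix $g$ and $n$ with $2g+n\geq 3$. All constructions below commute with renumbering the legs, so all of our maps are $\bbS_n$-equivariant.

A \emph{stable graph} $\Gamma$ is a connected graph with $n$ numbered legs and a genus $g_v\geq0$ at each vertex $v$, such that $h^1(\Gamma)+\sum_v g_v=g$ and $2g_v+|S_v|\geq3$ for all $v$. Here $S_v$ is the set of half-edges at $v$, including legs. The set of edges $E(\Gamma)$ does not include the legs, and $\det E(\Gamma)$ is the top exterior power of $\Q^{E(\Gamma)}$. Set $\bMM_\Gamma:=\prod_v\bMM_{g_v,S_v}$. A \emph{contraction} $\Gamma'\to\Gamma$ collapses a possibly empty set of edges and identifies the result with $\Gamma$. It induces a gluing map $\bMM_{\Gamma'}\to\bMM_\Gamma$.

An \emph{expansion} $s$ of $\Gamma$ is a vertex $v$ together with a boundary divisor of $\bMM_{g_v,S_v}$. It determines a stable graph $\Gamma_s$ with a new edge $e_s$ whose contraction gives $\Gamma$. Either $v$ is split in two, or its genus drops by one and it acquires a loop. We put $a_s=\frac12$ if $e_s$ is a loop, or if $S_v=\emptyset$ and $v$ is split into vertices of equal genus. In all other cases $a_s=1$.

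\subsection{A criterion for acyclicity}
We will use the following standard fact twice.

\begin{lemma}\label{lem:cone}
Let $V$ be a complex, $V_1$ a subcomplex, and $V_0$ a graded complement to $V_1$. If the component $V_0\to V_1$ of the differential is bijective, then $V$ is acyclic.
\end{lemma}

\begin{proof}
Up to sign and shift, this component is an isomorphism of complexes $V/V_1\to V_1$, and it induces the connecting map in the long exact sequence.
\end{proof}

\subsection{Graph complexes with coefficients}
A \emph{coefficient system} $F$ is a contravariant functor from stable graphs and contractions to finite-dimensional vector spaces. It defines a complex $C(F)$, with
\begin{align}
C^j(F)&:=\bigoplus_{|E(\Gamma)|=j}\big(F(\Gamma)\otimes\det E(\Gamma)\big)_{\Aut(\Gamma)},\notag\\
d[\Gamma,x,o]&:=\sum_s a_s\,[\Gamma_s,\,x|_{\Gamma_s},\,e_s\wedge o].\label{eq:d}
\end{align}
The sums run over isomorphism classes of stable graphs and over expansions of $\Gamma$, respectively. The functor $F\mapsto C(F)$ is exact, since the groups $\Aut(\Gamma)$ are finite.

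Summing over automorphisms identifies $C(F)$ with the space of families $f(\Gamma)\in F(\Gamma)\otimes\det E(\Gamma)$ that are compatible with isomorphisms. It turns \eqref{eq:d} into the alternating sum of restrictions
\[
(df)(\Gamma')=\sum_{e\in E(\Gamma')}e\wedge f(\Gamma'/e)|_{\Gamma'},
\]
so $d^2=0$. Indeed, write the last sum as half of a sum over oriented edges. A graph $\Gamma'$ with an oriented edge $e$ and an isomorphism $\Gamma'/e\cong\Gamma$ has no nontrivial automorphisms, and each expansion $s$ of $\Gamma$ accounts for $2a_s$ isomorphism classes of such data.

Let $\HH$ be the coefficient system $\Gamma\mapsto H^2(\bMM_\Gamma)$. In its second description, $C(\HH)$ is the weight 2 row of the $E_1$-page of the compactly supported weight spectral sequence for $\MM_{g,n}\subset\bMM_{g,n}$; see \cite[\S3.2]{Deligne}, \cite[Example~3.5]{Petersen}, and \cite{GK}. Degeneration at $E_2$ gives
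\begin{equation}\label{eq:wss}
\gr_2H^k_c(\MM_{g,n})\cong H^{k-2}(C(\HH)).
\end{equation}

\section{A resolution of the weight 2 decorations}

\subsection{Divisor classes and their relations}
Suppose $2h+|S|\geq3$. Let $P_{h,S}$ be the vector space with the following basis of symbols:
\begin{itemize}
\item $\psi_i$, for $i\in S$;
\item $\delta_{a,A}=\delta_{h-a,S\smallsetminus A}$, one for each boundary divisor of $\bMM_{h,S}$ that parametrizes curves with a separating node;
\item $\delta_{irr}$ and $\lambda$, if $h\geq1$.
\end{itemize}
For $h=0$ we set $\delta_{irr}=\lambda=0$. Send each symbol to the class of that name on the stack $\bMM_{h,S}$, with $\lambda$ the first Chern class of the Hodge bundle, and let
\[
R_{h,S}:=\ker\big(P_{h,S}\to H^2(\bMM_{h,S})\big).
\]

\begin{thm}[{\cite[Theorems~2.1 and 2.2]{AC}, \cite{Keel}}]\label{thm:AC}
We have $H^1(\bMM_{h,S})=0$, and $P_{h,S}\to H^2(\bMM_{h,S})$ is surjective. The kernel vanishes for $h\geq3$. Moreover:
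\begin{enumerate}
\item $R_{2,S}$ is spanned by $10\lambda-\delta_{irr}-2\delta_1$, where $\delta_1$ is the sum of the distinct $\delta_{1,A}$;
\item $R_{1,S}$ is spanned by $12\lambda-\delta_{irr}$ and the elements $\psi_i-\lambda-\sum_{A\ni i}\delta_{0,A}$;
\item $R_{0,S}$ has dimension $\binom{|S|}2$, and contains $\psi_i-\sum_{i\in A,\ j,k\notin A}\delta_{0,A}$ for distinct $i,j,k\in S$.
\end{enumerate}
\end{thm}

\noindent The statement in \cite{AC} uses $\kappa$, and we have substituted Mumford's formula $\kappa=12\lambda-\delta+\sum_i\psi_i$, in which $\delta$ is the total boundary class. The dimension in (3) restates Keel's formula $\dim H^2(\bMM_{0,S})=2^{|S|-1}-1-\binom{|S|}2$.

Now let $I\subset S$ satisfy $h+|I|=2$. Call a separating node \emph{$I$-balanced} if, on each of its two sides, the genus and the number of points of $I$ add up to 1. Let $\beta_I\in P_{h,S}$ be the sum of the corresponding boundary divisors, and define
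\[
\rho_I:=5\lambda-\tfrac12\delta_{irr}+\sum_{i\in I}\psi_i-\beta_I.
\]
For $h=1$ we also put $\mu:=12\lambda-\delta_{irr}$. We omit braces in subscripts, so that in genus 0 the formula reads $\rho_{ij}=\psi_i+\psi_j-\beta_{ij}$.

\begin{lemma}\label{lem:basis}
The $\rho_I$ with $h+|I|=2$, together with $\mu$ when $h=1$, form a basis of $R_{h,S}$.
\end{lemma}

\begin{proof}
The relation listed in genus 2 is $2\rho_\emptyset$. Those listed in genus 1 are $\mu$ and the $\rho_i-\frac12\mu$, which are clearly independent. In genus 0, $\rho_{ij}$ is the sum of the relations listed for $(i,j,k)$ and $(j,i,k)$, so it is enough to prove independence. Suppose $\sum_{\{i,j\}} c_{ij}\rho_{ij}=0$. The coefficients of the $\psi_i$ and $\delta_{0,A}$ show that $c(A):=\sum_{i\in A,\,j\notin A}c_{ij}$ vanishes for every $A\subset S$. Hence $2c_{ij}=c(\{i\})+c(\{j\})-c(\{i,j\})=0$.
\end{proof}

\subsection{Pullbacks of formal classes}
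Put $P(\Gamma):=\bigoplus_vP_{g_v,S_v}$, and write $\lambda_v$ for the symbol $\lambda$ at $v$. To describe pullbacks, consider the locus $N_\Gamma$ of nodes in the universal curve over $\bMM_\Gamma$. It has one connected component for each expansion of $\Gamma$ and one for each edge. We attach an element $\delta_Z\in P(\Gamma)$ to each component $Z$. For an expansion $s$, we let $\delta_s$ be the symbol of its boundary divisor. For an edge $e$ with halves $t,t'$, we let
\[
\delta_e:=-\psi_t-\psi_{t'}.
\]
A contraction $\Gamma'\to\Gamma$ induces a map $N_{\Gamma'}\to N_\Gamma$, and we define $P(\Gamma)\to P(\Gamma')$ by
\begin{equation}\label{eq:pullback}
\psi_i\mapsto\psi_i,\qquad\quad
\lambda_v\mapsto\sum_{v'\mapsto v}\lambda_{v'},\qquad\quad
\delta_Z\mapsto\sum_{Z'\mapsto Z}\delta_{Z'}.
\end{equation}
When $Z$ is an edge, its preimage is the same edge, so the third rule agrees with the first. Taking preimages is compatible with composition, so $P$ is a coefficient system.

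The rules \eqref{eq:pullback} are also the standard pullback formulas in cohomology. The rule for $\lambda$ holds because the Hodge bundle restricts to an extension of a trivial bundle by the sum of the Hodge bundles of the factors. For the others, see \cite[Lemmas~3.2 and 3.3]{AC} or \cite[Appendix~A]{GP}. In brief, the local branches of a boundary divisor correspond to nodes. Such a branch meets $\bMM_{\Gamma'}$ transversally unless its node is an edge $e$ of $\Gamma'$, in which case it contributes the class $\delta_e$ of its normal bundle.

By Theorem~\ref{thm:AC} and the K\"unneth formula, we thus have an exact sequence of coefficient systems
\begin{equation}\label{eq:ses}
0\to R\to P\to\HH\to0,\qquad\quad R(\Gamma)=\bigoplus_vR_{g_v,S_v}.
\end{equation}
We need to know the pullbacks in $R$ only in two situations.

\begin{lemma}\label{lem:pullback}
Consider an expansion at a vertex of genus $h$, and let $t,t'$ be the halves of the new edge.
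\begin{enumerate}
\item If the new edge is a loop, then $\rho_I\mapsto\frac12(\rho_{I\cup t}+\rho_{I\cup t'})$ and $\mu\mapsto\rho_{tt'}$.
\item Let $h=0$. If $i$ and $j$ go to the same vertex, then $\rho_{ij}\mapsto\rho_{ij}$. If $i$ goes with $t$ and $j$ goes with $t'$, then $\rho_{ij}\mapsto\rho_{it}+\rho_{t'j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The nodes that are nonseparating after gluing $t$ to $t'$ are those that were so before, the new node, and those that separated $t$ from $t'$. Hence
\[
\delta_{irr}\mapsto\delta_{irr}-\psi_t-\psi_{t'}+\sum_a\sum_{t\in A,\ t'\notin A}\delta_{a,A}.
\]
This gives the formula for $\mu$. It also shows that the two sides of the formula for $\rho_I$ have the same coefficients of $\lambda$, $\delta_{irr}$, and the $\psi$-classes.

It remains to compare the coefficients of a separating node in genus $h-1$. Since $(h-1)+|I|=1$, exactly one side of the node has genus 0 and no point of $I$. Say that $k$ of the points $t,t'$ lie on that side. The node is $(I\cup t)$-balanced exactly when $t$ lies there, and likewise for $t'$, so its coefficient in $\frac12(\rho_{I\cup t}+\rho_{I\cup t'})$ is $-k/2$. After gluing, the node is separating and not $I$-balanced if $k=0$, nonseparating if $k=1$, and $I$-balanced if $k=2$. Its coefficient in the pullback of $\rho_I$ is therefore $0$, $-\frac12$, or $-1$, as required.

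(2) The pullback of $\beta_{ij}$ is the sum of $\delta_Z$ over the nodes that separate $i$ from $j$. This is $\beta_{ij}$ in the first case, and $\beta_{it}-\psi_t-\psi_{t'}+\beta_{t'j}$ in the second.
\end{proof}

\section{Cancellation of boundary classes and Hodge classes}\label{sec:generators}

Let $D(\Gamma)\subset P(\Gamma)$ be the subspace with basis the $\delta_Z$, for all expansions and all edges $Z$. Let $L(\Gamma)$ be the subspace with basis the $\lambda_v$, for $g_v\geq1$. By \eqref{eq:pullback}, $D$ and $L$ are subsystems of $P$. The quotient
\[
\Psi:=P/(D\oplus L)
\]
is generated by the $\psi_i$, with one relation $\psi_t+\psi_{t'}=0$ for each edge $\{t,t'\}$.

\begin{lemma}\label{lem:DL}
The complex $C(D)$ is acyclic. If $(g,n)\neq(1,1)$, then so is $C(L)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cone} in both cases. In $C(D)$, let $V_1$ be spanned by the generators $[\Gamma,\delta_Z,o]$ with $Z$ an edge, and $V_0$ by those with $Z$ an expansion. Then $V_1$ is a subcomplex. For any expansion $s$, the new node of $\Gamma_s$ maps to the component $s$ of $N_\Gamma$. So the component $V_0\to V_1$ of $d$ is
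\[
[\Gamma,\delta_s,o]\mapsto a_s\,[\Gamma_s,\delta_{e_s},e_s\wedge o].
\]
Contracting the distinguished edge and dividing by $a_s$ defines an inverse.

Call a vertex a \emph{tail} if it has genus 1 and valence 1. In $C(L)$, let $V_1$ be spanned by the generators $[\Gamma,\lambda_v,o]$ with $v$ a tail, and $V_0$ by the others. The only expansion at a tail creates a loop and sends $\lambda_v$ to zero, so $V_1$ is a subcomplex. Every other vertex $v$ of positive genus has exactly one expansion $s$ that splits off a tail $u$. The component $V_0\to V_1$ is
\[
[\Gamma,\lambda_v,o]\mapsto[\Gamma_s,\lambda_u,e_s\wedge o].
\]
(If $g_v=2$ and $S_v=\emptyset$, both new vertices are tails, and $a_s=\frac12$.) Since $(g,n)\neq(1,1)$, the half-edge at a tail is never a leg. Contracting the edge that contains it defines an inverse.
\end{proof}

Let $\pi\colon R\to\Psi$ be the composition $R\subset P\to\Psi$, and let $Y$ be the shifted mapping cone
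\begin{equation}\label{eq:Y}
Y^k:=C^{k-1}(R)\oplus C^{k-2}(\Psi),\qquad\quad d(x,y):=(dx,\ \pi x-dy).
\end{equation}

\begin{prop}\label{prop:Y}
If $(g,n)\neq(1,1)$, then $\gr_2H^k_c(\MM_{g,n})\cong H^k(Y)$.
\end{prop}

\begin{proof}
Define $\widetilde Y$ as in \eqref{eq:Y}, with $P$ in place of $\Psi$. By \eqref{eq:ses} and the exactness of $C$, there are surjections of complexes
\[
\big(C^{\bullet-2}(\HH),-d\big)\longleftarrow\widetilde Y\longrightarrow Y.
\]
Up to shift, the kernel on the left is the cone of the identity of $C(R)$, and the kernel on the right is $C(D)\oplus C(L)$. Both are acyclic, the second by Lemma~\ref{lem:DL}. Now apply \eqref{eq:wss}.
\end{proof}

\section{Cancellation of loops and vertices of positive genus}\label{sec:loops}

\subsection{A graphical description of $Y$}\label{sec:graphical}
By Lemma~\ref{lem:basis}, $C(R)$ is generated by stable graphs with one \emph{special} vertex $*$, decorated by some $\rho_I$ or by $\mu$. We call the half-edges in $I$ \emph{marked}, and the other vertices \emph{ordinary}.

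We draw the generators of $C(\Psi)$ in the same way, by allowing $*$ to be a bivalent vertex of genus 0 with both half-edges marked. Given $[\Gamma,\psi_i,o]$, move the half-edge $i$ from its vertex $v$ to a new vertex $*$, join $*$ to $v$ by a new edge $e$, and use the orientation $e\wedge o$. This subdivides the edge or leg that contains $i$. The two halves of an edge give the same graph with opposite orientations, in agreement with the relation $\psi_t+\psi_{t'}=0$. The construction is inverted by smoothing out $*$, which leaves a stable graph because $2g+n\geq3$. We denote the decoration of a bivalent special vertex with half-edges $i,j$ by the symbol $\rho_{ij}$.

Thus $Y$ is generated by graphs with a decorated special vertex and an ordering of the edges, modulo isomorphism and the sign rule for reordering. A generator with $k$ edges has degree $k+1$. Since $-e\wedge e_s\wedge o=e_s\wedge e\wedge o$, the term $-dy$ in \eqref{eq:Y} is given by the rule \eqref{eq:d}, applied at the ordinary vertices.

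Write $d=d_{loop}+d_{split}$ on $Y$, where $d_{loop}$ collects the expansions whose new edge is a loop, and $d_{split}$ collects the other expansions together with $\pi$. Let $Y_w\subset Y$ be spanned by the graphs with $\sum_vg_v=w$. Then $d_{loop}$ lowers $w$ by one and preserves the number of vertices, while $d_{split}$ preserves $w$ and adds one vertex. In particular, the two parts square to zero and anticommute.

\subsection{An acyclic subcomplex}
Say that a loop is \emph{plain} if neither of its halves is marked.

\begin{defi}
A generator of $Y$ is \emph{admissible} if all of its vertices have genus $0$ and all of its loops are plain loops at $*$. Let $J\subset Y$ be the span of the generators that are not admissible.
\end{defi}

\begin{prop}\label{prop:J}
The subspace $J$ is an acyclic subcomplex of $(Y,d)$.
\end{prop}

\begin{proof}
We first consider $d_{loop}$ alone. The \emph{core} of a generator is obtained by contracting all loops, raising the genera accordingly, and forgetting the decoration while remembering which vertex is special. Since $d_{loop}$ preserves the core and acts on one vertex at a time,
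\begin{equation}\label{eq:core}
(Y,d_{loop})\cong\bigoplus_{\text{cores }G}\Big(\bigotimes_{v}K_v\otimes\det E(G)\Big)_{\Aut(G)}.
\end{equation}
Here $K_v$ is spanned by the ways of exchanging part of the genus of the vertex $v$ of $G$ for loops, together with a choice of decoration if $v=*$. Reversing a loop acts trivially, and transposing two loops gives a sign. So a configuration vanishes exactly when it has two plain loops, or two loops with one marked half each.

If $v$ is ordinary of genus 0, then $K_v=\Q$. If $v$ is ordinary of positive genus, then $K_v$ has two basis elements, with no loop and with one loop, and $2d_{loop}$ sends the first to the second.

For the special vertex, let $i,j$ denote half-edges of the core and $t,t'$ the halves of a loop. The decorations that do not vanish are the following, and each can be taken with no plain loop or with one:
\begin{equation}\label{eq:pairs}
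\rho_{ij},\qquad\quad\rho_i\mapsto\rho_{it},\qquad\quad\rho_\emptyset\mapsto\rho_t,\qquad\quad\mu\mapsto\rho_{tt'}.
\end{equation}
Those whose genus and number of loops add up to the genus of $*$ in $G$ form a basis of $K_*$. By Lemma~\ref{lem:pullback}(1) and the symmetry $t\leftrightarrow t'$, the arrows give the action of $2d_{loop}$, with any plain loop carried along.

Thus each $K_v$ is the direct sum of an acyclic complex, spanned by the basis elements that we have paired, and the span of the unpaired ones. The unpaired elements are an ordinary vertex of genus 0 without loops, and a special vertex of genus 0 with no marked half-edge on a loop. A generator is admissible exactly when all of its factors are unpaired. These decompositions are preserved by $\Aut(G)$. By \eqref{eq:core} and the K\"unneth formula, $J$ is closed under $d_{loop}$ and $(J,d_{loop})$ is acyclic.

Now $J$ contains $Y_w$ for $w>0$, and $d_{loop}$ vanishes on $Y_0$. Acyclicity therefore gives
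\[
J=d_{loop}Y_1\oplus\bigoplus_{w>0}Y_w.
\]
This space is closed under $d_{split}$, which preserves $w$ and anticommutes with $d_{loop}$. Finally, the filtration of $(J,d)$ by the number of vertices is finite and has associated graded $(J,d_{loop})$, so $(J,d)$ is acyclic.
\end{proof}

\subsection{Identification of the quotient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:Y} and \ref{prop:J}, it is enough to show that $Y/J\cong X_{g,n}$. Given an admissible graph, delete $*$ and end each of its half-edges in an external vertex, labeled $\omega$ if the half-edge is marked and $\epsilon$ if not. End each leg in an external vertex carrying its number. The edges become the structural edges. The absence of loops with a marked half becomes the third condition in the definition of $X_{g,n}$. Graphs with a multiple edge between ordinary vertices vanish by symmetry. So this is an isomorphism of graded vector spaces, whose inverse identifies the $\epsilon$- and $\omega$-vertices to a point.

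We compare the differentials on an admissible graph $\Gamma$. All vertices have genus 0, so every expansion splits a vertex and has $a_s=1$. The expansions at ordinary vertices give $\delta_{split}$. Let $S$ be the set of half-edges at $*$, and let $i,j\in S$ be the marked ones. Under our isomorphism,
\[
\delta_{join}\Gamma=\sum_{\substack{B\subset S,\ |B|\geq2\\ \{i,j\}\not\subset B}}\Gamma_B.
\]
Here $\Gamma_B$ is obtained by moving $B$ to a new ordinary vertex and joining this to $*$ by a new edge, whose half at $*$ inherits the mark if $B$ contains $i$ or $j$.

If $|S|=2$, the sum is empty, and $d\Gamma$ has no further terms. Suppose $|S|\geq3$. By Lemma~\ref{lem:pullback}(2), the expansions at $*$ produce each term $\Gamma_B$ with $|B|\leq|S|-2$ exactly once. The two remaining terms have $B=S\smallsetminus\{i\}$ and $B=S\smallsetminus\{j\}$. By Section~\ref{sec:graphical}, they are the two terms of $\pi(\rho_{ij})=\psi_i+\psi_j$. In every term the new edge comes first, and a term with a loop at an ordinary vertex is zero both in $Y/J$ and in $X_{g,n}$. Hence $d$ corresponds to $\delta_{split}+\delta_{join}$, and the theorem follows.
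\end{proof}

\begin{rem}
The hypothesis $(g,n)\neq(1,1)$ enters only through the acyclicity of $C(L)$. In the excluded case $X_{1,1}=0$, while $C(L)$ is the line spanned by $\lambda$ on a single vertex of genus 1. This line accounts for $H^2_c(\MM_{1,1})$.
\end{rem}

\end{document}
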